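\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Automata in Matrix Multiplication Time]{Minimization and Synchronization of Automata in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be a weighted automaton over a field, with $n$ states, $k$ letters and $m$ transitions, and let $\omega<2.372$ be an exponent of matrix multiplication. We give randomized algorithms which minimize $\cA$ in $\tO(kn^\omega)$ field operations and decide the equivalence of two such automata in $\tO(m+n^\omega)$ field operations. The classical bounds for both problems are cubic in $n$, already for two letters. As an application, whether a deterministic automaton is synchronizing can be decided in randomized time $\tO(kn+n^\omega)$. Hence the long-standing bound $O(kn^2)$ for this problem is not best possible when the alphabet is part of the input.
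\end{abstract}

\maketitle

\section{Introduction}

Weighted automata over a field were introduced by Sch\"utzenberger \cite{Sch61}. Probabilistic automata, hidden Markov models and unambiguous automata are special cases. Such an automaton consists of a row vector $\alpha$, a column vector $\beta$, and an $n\times n$ matrix $A_a$ for each of $k$ letters $a$. It assigns the weight $\alpha A_{a_1}\cdots A_{a_\ell}\beta$ to the word $a_1\cdots a_\ell$. The two basic problems are to decide whether two automata assign the same weights, and to find an equivalent automaton with the fewest states. Both come down to computing the \emph{reachable space}, the smallest subspace which contains $\alpha$ and is invariant under all $A_a$.

Polynomial algorithms for these problems go back to \cite{Sch61}. Tzeng \cite{Tze92} obtained the bound $O(kn^4)$ for equivalence, and Sch\"utzenberger's method can be carried out in $O(kn^3)$ operations \cite{CMR07}. Kiefer, Murawski, Ouaknine, Wachter and Worrell \cite{KMOWW13} gave a randomized equivalence test with $O(nm)$ operations for $m$ transitions, which is again cubic for dense automata. For one letter, Keller-Gehrig \cite{KG85} computed the reachable space with $O(\log n)$ matrix multiplications and eliminations, and Neiger and Schost \cite{NS20} treated several commuting matrices. This leaves the question of whether the cubic bound can be beaten without commutativity. To our knowledge, no bound $O(n^{3-\varepsilon})$ has been published for either problem, even for two letters. We answer the question by deciding equivalence in $\tO(m+n^\omega)$ operations (Theorem \ref{T:equiv}) and minimizing in $\tO(kn^\omega)$ operations (Theorem \ref{T:min}). For a fixed alphabet of at least four letters, a smaller exponent for minimization would give a smaller exponent for the rank of a matrix (Subsection \ref{SS:rank}).

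A related question concerns synchronizing automata. The standard test for synchronizability searches the graph of pairs of states and takes time $O(kn^2)$; see Eppstein \cite{Epp90}. Szyku{\l}a's recent survey \cite{Szy26} records this as the best known bound and asks whether it is best possible. We obtain the bound $\tO(kn+n^\omega)$ in Theorem \ref{T:sync}. For $k=n^c$ this is polynomially smaller than $kn^2$ when $c>\omega-2$, and it is nearly linear in the size of the input when $c\ge\omega-1$. The survey singles out the case of a fixed alphabet as its formal open problem. We do not improve on $O(n^2)$ in that case, which remains open.

The classical algorithms add one letter at a time, and may need $n-1$ rounds. Repeated squaring needs only about $\log n$ rounds, but each round squares the number of matrices. We avoid this growth by proving the following three facts:
(1) a linear condition on long products can be tested using only $O(\log^2n)$ generic linear combinations of the factors (Proposition \ref{P:few});
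(2) the span of all products of length at most $2^j$ therefore has a generic element which is cheap to evaluate (Theorem \ref{T:generic});
and (3) the reachable space is spanned by the images of $\alpha$ under products of $O(\log^2n)$ factors, each a letter or one of $O(\log^2n)$ such generic elements (Theorem \ref{T:short}).

Facts (1) and (3) both rest on an exchange argument, Lemma \ref{L:exchange}. That argument is a relative of Nisan's rank method \cite{Nis91} and of the rank concentration of Agrawal, Saha and Saxena \cite{ASS13}. The idea of letting the two halves of a product share their random parameters appears in the hitting sets of Forbes and Shpilka \cite{FS13}. Their aim is to use few parameters, while here the point is to use few matrix multiplications. For synchronization we also need a criterion in terms of the Perron--Frobenius eigenvector, which is due to Berlinkov and Szyku{\l}a \cite{BS16} and has its origin in Friedman's work \cite{Fri90}, and a sampling argument in the manner of Clarkson \cite{Cla95}.

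Section \ref{S:eg} contains two examples which show the limits of possible improvements.

\subsection*{Notation and conventions}

Throughout, $n\ge2$, logarithms are to base $2$, $[d]:=\{1,\dots,d\}$, and
\[
h:=\lfloor\log n\rfloor,\qquad J:=\lceil\log n\rceil .
\]
Fix $\omega\in(2,3]$ such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ field operations. One may take $\omega<2.372$ by \cite{VXXZ24}. The symbol $\tO$ hides a fixed power of $\log(kn)$, and \emph{with high probability} means with probability $1-O(1/n)$.

The ground field is $\bF$. Random scalars are drawn independently and uniformly from a finite set $S\subseteq\bF$ with $|S|\ge(kn)^4$; smaller fields are covered by Remark \ref{R:small}. Linear functionals are extended to larger fields without change of notation. The \emph{coefficients} of a matrix of polynomials are the constant matrices which multiply its monomials.

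\section{Preliminaries}

Here we collect the standard facts which are used later. A general reference for weighted automata is \cite{BR11}.

\subsection{Weighted automata}

\begin{defn}
Let $\Sigma$ be an alphabet of $k$ letters. A \emph{weighted automaton} with $n$ states is a triple $\cA=(\alpha,(A_a)_{a\in\Sigma},\beta)$, where $\alpha\in\bF^{1\times n}$, $A_a\in M_n(\bF)$ and $\beta\in\bF^{n\times1}$. For a word $u=a_1\cdots a_\ell$, put $A_u:=A_{a_1}\cdots A_{a_\ell}$ and $f_\cA(u):=\alpha A_u\beta$. Two automata are \emph{equivalent} if they define the same function. An automaton is \emph{minimal} if no equivalent automaton has fewer states.
\end{defn}

The matrices are given by the lists of their nonzero entries. We write $m$ for $k$ plus the total number of these entries. The \emph{reachable space} of $\alpha$ is
\[
K:=\spn\{\alpha A_u:u\in\Sigma^*\}.
\]
For $j\ge0$ and a space $W$ of row vectors, put
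\[
\cS_j:=\spn\{A_u:|u|\le2^j\},\qquad W^+:=W+\sum_{a\in\Sigma}WA_a .
\]
Note that $\cS_{j+1}$ is spanned by the products of two elements of $\cS_j$. Also, a subspace $W$ with $\alpha\in W\subseteq K$ equals $K$ if and only if $W^+=W$.

Let the rows of $F$ be a basis of $K$, and let $G$ be a right inverse of $F$. The \emph{restriction} of $\cA$ to $K$ is $(\alpha G,(FA_aG)_a,F\beta)$. The \emph{transpose} of $\cA$ is $(\beta^T,(A_a^T)_a,\alpha^T)$.

\begin{thm}[\cite{Sch61, BR11}]\label{T:Sch}
Let $\cA$ be a weighted automaton with $n$ states.
\begin{enumerate}
\item The vectors $\alpha A_u$ with $|u|<n$ span $K$. In particular, $K=\alpha\cS_J$.
\item If one restricts $\cA$ to its reachable space, transposes, restricts again and transposes back, then the result is a minimal automaton equivalent to $\cA$. Its number of states is the rank of the matrix $(f_\cA(uv))_{u,v\in\Sigma^*}$.
\end{enumerate}
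\end{thm}

\subsection{Algorithmic tools}

For a matrix with $O(n)$ rows and columns, a basis of its row space and bases of its two kernels can be found in $O(n^\omega)$ operations. So can a right inverse, when the rows are independent \cite{IMH82}. Subspaces are always represented by bases.

We also use the Schwartz--Zippel lemma \cite{Sch80, Zip79}: a nonzero polynomial of total degree at most $d$ vanishes at a random point with probability at most $d/|S|$.

\begin{rem}\label{R:small}
If $|\bF|<(kn)^4$, we work in an extension of $\bF$ of degree $O(\log(kn))$. This costs a factor which is absorbed by $\tO$. The reachable space over the extension is spanned by vectors over $\bF$, so its reduced echelon basis is a basis of $K$ over $\bF$.
\end{rem}

\section{Generic Elements of Word Spaces}
\label{S:generic}

The space $\cS_j$ is defined by exponentially many words and may have dimension $n^2$. The aim of this section is to construct a single matrix of polynomials whose coefficients span $\cS_j$, and which can be evaluated with a polylogarithmic number of matrix multiplications.

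\subsection{Sharing indeterminates}

\begin{lem}\label{L:exchange}
Let $E$ be a field, and let $y_1,\dots,y_d,y_1',\dots,y_d'$ be pairwise disjoint tuples of indeterminates, with $y_i$ and $y_i'$ of the same length. Let $L$ be the field which they generate over $E$. For $v\in E[y_1,\dots,y_d]^N$ and $D\subseteq[d]$, let $v^D$ be obtained from $v$ by substituting $y_i'$ for $y_i$ for all $i\in D$. Suppose that some $L$-linear functional on $L^N$ is nonzero on $v^D$ for exactly one $D$. Then $2^d\le N$.
\end{lem}

\begin{proof}
Let $D_0$ be the exceptional subset. For $T\subseteq[d]$, let $\sigma_T$ be the $E$-automorphism of $L$ which interchanges $y_i$ and $y_i'$ for $i\in T$ and fixes the other indeterminates. Acting coordinatewise, it sends $v^D$ to $v^{D\triangle T}$.

Suppose that $\sum_Dc_Dv^D=0$, where $c_D\in L$ and $c_{D_1}\ne0$. Applying $\sigma_T$ with $T=D_0\triangle D_1$ gives a linear relation in which $v^{D_0}$ has a nonzero coefficient. Applying the functional to that relation gives a contradiction. So the $2^d$ vectors $v^D$ are linearly independent in $L^N$.
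\end{proof}

\begin{prop}\label{P:few}
Let $E$ be a field, $B_1,\dots,B_q\in M_n(E)$, and let $\lambda$ be a linear functional on $M_n(E)$. For a $q$-tuple $z$, write $B(z):=\sum_az_aB_a$. Let $i\ge0$, put $t_i:=1+i\lfloor2\log n\rfloor$, and let $y_1,\dots,y_{t_i}$ be disjoint $q$-tuples of indeterminates. If $\lambda$ is nonzero on some product of $2^i$ matrices from $\{B_1,\dots,B_q\}$, then it is nonzero on some product of $2^i$ matrices from $\{B(y_1),\dots,B(y_{t_i})\}$.
\end{prop}

\begin{proof}
We use induction on $i$, for all $\lambda$ simultaneously. The case $i=0$ is clear. Assume the statement for $i$, and let $\lambda(P_0Q_0)\ne0$, where each of $P_0$ and $Q_0$ is a product of $2^i$ of the matrices $B_a$.

Apply the inductive hypothesis to the functional $Y\mapsto\lambda(YQ_0)$. This gives a product $P$ of $2^i$ matrices $B(y_c)$, $c\in[t_i]$, with $\lambda(PQ_0)\ne0$. Some coefficient $C$ of $P$ satisfies $\lambda(CQ_0)\ne0$. Apply the hypothesis again, to $Y\mapsto\lambda(CY)$, to get a second such product $Q$ with $\lambda(CQ)\ne0$.

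Take new tuples $y_c'$, and define $Q^D$ for $D\subseteq[t_i]$ as in Lemma \ref{L:exchange}. The matrices $P$ and $Q^{[t_i]}$ have no indeterminate in common. Hence $\lambda(PQ^{[t_i]})$, regarded as a polynomial in the $y_c$, has the nonzero coefficient $\lambda(CQ^{[t_i]})$. So we may choose $D$ minimal under inclusion with $\lambda(PQ^D)\ne0$.

Now regard $Q$ as a vector of $n^2$ polynomials in the tuples $y_c$, $c\in D$, over the field $E(y_c:c\notin D)$. The functional $Y\mapsto\lambda(PY)$ is nonzero on $Q^D$ and vanishes on $Q^{D'}$ for every $D'\subsetneq D$. Lemma \ref{L:exchange} gives $2^{|D|}\le n^2$. Thus $PQ^D$ is a product of $2^{i+1}$ factors which involves at most $t_i+|D|\le t_{i+1}$ tuples. Renaming the tuples completes the induction.
\end{proof}

The proof gives no efficient way to find the order of the factors. The construction below does not need to know it.

\subsection{The construction}

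Put $t:=1+J\lfloor2\log n\rfloor$.\begin{defn}\label{D:X}
For $c\in[t]$ and $0\le j<J$, define
\begin{align*}
X_{0,c}&:=z_{0,c}I+\sum_{a\in\Sigma}z_{0,c,a}A_a,\\
X_{j+1,c}&:=\sum_{c',c''\in[t]}z_{j+1,c,c',c''}\,X_{j,c'}X_{j,c''},
\end{align*}
where all the symbols $z$ are distinct indeterminates. We call $X_j:=X_{j,1}$ the \emph{generic element of level $j$}.
\end{defn}

\begin{thm}\label{T:generic}
Let $0\le j\le J$. Then
\begin{enumerate}
\item the coefficients of $X_j$ span $\cS_j$;
\item the entries of $X_j$ have degree less than $2^{j+1}$;
\item $X_j$ can be evaluated at any point in $O(m\log^2n+n^\omega\log^5n)$ operations.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By induction, all coefficients of $X_{j,c}$ lie in $\cS_j$. So it suffices to show that $\lambda(X_j)\ne0$ for every linear functional $\lambda$ on $M_n(\bF)$ which is nonzero on $\cS_j$. We claim that, for $0\le i\le j$, such a $\lambda$ is nonzero on some product of $2^{j-i}$ matrices from $\{X_{i,c}:c\in[t]\}$.

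By assumption, $\lambda$ is nonzero on a product of $2^j$ matrices from $\{I\}\cup\{A_a:a\in\Sigma\}$. Since $t\ge t_j$, Proposition \ref{P:few} gives the claim for $i=0$. Suppose that it holds for some $i<j$. Group the factors in consecutive pairs, to get a product of $2^{j-i-1}$ matrices from $\{X_{i,c'}X_{i,c''}:c',c''\in[t]\}$. Apply Proposition \ref{P:few} to these $t^2$ matrices, over the field generated by the indeterminates of levels at most $i$. This gives the claim for $i+1$.

For $i=j$ we obtain $\lambda(X_{j,c})\ne0$ for some $c$. The matrices $X_{j,c}$ and $X_j$ differ only by a renaming of indeterminates, so $\lambda(X_j)\ne0$.

(2) The degrees $d_j$ satisfy $d_0\le1$ and $d_{j+1}\le2d_j+1$.

(3) Level $0$ takes $O(t(m+n^2))$ operations. Each further level takes $t^2$ matrix products and $O(t^3n^2)$ other operations. Now use $t=O(\log^2n)$, $j=O(\log n)$ and $\omega>2$.
\end{proof}

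\section{The Reachable Space}
\label{S:reach}

One evaluation of $X_J$ produces only one vector $\alpha X_J$ of $K$, whereas a basis may need $n$ vectors. We show in this section that $O(\log^2n)$ evaluations, taken at all levels, are nevertheless enough.

A \emph{copy} of $X_j$ is a matrix obtained from $X_j$ by renaming its indeterminates. Fix a set $\cP$ consisting of $2h$ copies of $X_j$ for each $0\le j<J$, no two members of $\cP$ having an indeterminate in common. Let $E$ be the field generated over $\bF$ by all their indeterminates, and put
\[
r:=1+hJ.
\]

\begin{thm}\label{T:short}
The space $K\otimes_\bF E$ is spanned by the vectors $\alpha C_1\cdots C_s$, where $0\le s\le r$ and each $C_i$ belongs to $\cP\cup\{A_a:a\in\Sigma\}$.
\end{thm}

\begin{proof}
These vectors lie in $K\otimes_\bF E$, because $K$ is invariant under every $\cS_j$. Suppose that they do not span it. Then there is a column vector $\varphi$ over $E$ which annihilates all of them, but does not annihilate $K$.

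Call a copy of a generic element \emph{free} if it has no indeterminate in common with any member of $\cP$. Consider products $C$ whose factors are members of $\cP$ or free copies, no two factors having an indeterminate in common. Say that $C$ is \emph{good} if $\alpha C\varphi\ne0$. We prove the following for $j=J,J-1,\dots,0$.
\begin{itemize}
\item[$(*_j)$] There is a good product with at most $1+h(J-j)$ factors. At most $h$ of them are free, and these have level $j$. The others have level at least $j$.
\end{itemize}
Since $K=\alpha\cS_J$, Theorem \ref{T:generic}(1) shows that a single free copy of $X_J$ is good. So $(*_J)$ holds. Assume $(*_j)$ for some $j\ge1$. We deduce $(*_{j-1})$ in two steps.

\smallskip
\underline{Step 1: splitting the free factors.} Write a good product as $PXQ$, where $X$ is free of level $j$. The indeterminates of $X$ do not occur in $P$, $Q$ or $\varphi$. Hence the functional $\mu(Y):=\alpha PYQ\varphi$ is nonzero on some coefficient of $X$, and so on $\cS_j$. Let $X'$ and $X''$ be copies of $X_{j-1}$ in new, disjoint sets of indeterminates. The coefficients of $X'X''$ are the products of a coefficient of $X'$ and a coefficient of $X''$. By Theorem \ref{T:generic}(1) they span $\cS_j$. Thus $\mu(X'X'')\ne0$, that is, $PX'X''Q$ is good.

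Do this for each free factor of level $j$ in turn. We obtain a good product with at most $1+h(J-j+1)$ factors. At most $2h$ of them are free, and these have level $j-1$.

\smallskip
\underline{Step 2: exchanging the free factors.} No member of $\cP$ of level $j-1$ occurs in this product. So we can assign distinct members of $\cP$ of that level to the free factors, as their \emph{partners}. Consider all products obtained by replacing some of the free factors, possibly none, by their partners. Choose a good one, $C$, with the least number $d$ of free factors.

Let $y_1,\dots,y_d$ be the tuples of indeterminates of these $d$ factors, and $y_1',\dots,y_d'$ those of their partners. Put $v:=\alpha C$. This is a vector of $n$ polynomials in $y_1,\dots,y_d$, over the field generated by all indeterminates other than the $y_i$ and $y_i'$. In the notation of Lemma \ref{L:exchange}, we have $v\varphi\ne0$, and the minimality of $d$ gives $v^D\varphi=0$ for every nonempty $D\subseteq[d]$. The vector $\varphi$ may depend on the $y_i'$, but the lemma allows this. Hence $2^d\le n$, so $d\le h$. This proves $(*_{j-1})$.

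\smallskip
Finally, take a product as in $(*_0)$. Each free factor is a linear combination of $I$ and the $A_a$. Expanding these factors, we find a product $C$ of at most $r$ matrices from $\cP\cup\{A_a:a\in\Sigma\}$ with $\alpha C\varphi\ne0$. This contradicts the choice of $\varphi$.
\end{proof}

Let $\widehat\cP\subseteq M_n(\bF)$ be obtained from $\cP$ by substituting random scalars for all indeterminates. Define
\begin{equation}\label{E:iter}
W_0:=\bF\alpha,\qquad W_{i+1}:=W_i^++\sum_{C\in\widehat\cP}W_iC .
\end{equation}

\begin{thm}\label{T:reach}
One always has $W_i\subseteq K$, and $W_r=K$ with high probability. The set $\widehat\cP$ can be computed in $\tO(m+n^\omega)$ operations. Given $W_i$ and $W_i^+$, the space $W_{i+1}$ can be computed in $\tO(n^\omega)$ operations.
\end{thm}

\begin{proof}
The members of $\widehat\cP$ lie in $\cS_J$ and so preserve $K$. This gives $W_i\subseteq K$.

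Let $d:=\dim K$. By Theorem \ref{T:short}, some $d$ of the vectors listed there are linearly independent over $E$. So some $d\times d$ minor of these vectors is a nonzero polynomial. By Theorem \ref{T:generic}(2), its degree is at most $dr2^J\le2rn^2$. It therefore vanishes at the random point with probability at most $2rn^2/|S|=O(1/n)$. When it does not vanish, the specialized vectors are $d$ independent elements of $W_r$.

The operation counts follow from Theorem \ref{T:generic}(3) and $|\widehat\cP|\le2hJ$.
\end{proof}

\section{Equivalence and Minimization}
\label{S:main}

We can now bound the complexity of the two basic problems. When two automata are given, $n$ and $m$ refer to both of them together.

\begin{thm}\label{T:equiv}
The equivalence of two weighted automata over a field can be decided by a randomized algorithm in $\tO(m+n^\omega)$ field operations. The algorithm always accepts an equivalent pair, and rejects an inequivalent pair with high probability.
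\end{thm}

\begin{proof}
Take the direct sum of the two automata, with the sign of one initial vector reversed. This gives an automaton $\cA$ such that $f_\cA=0$ if and only if the two are equivalent. By Theorems \ref{T:Sch}(1) and \ref{T:generic}(1),
\[
f_\cA=0\iff\alpha\cS_J\beta=0\iff\alpha X_J\beta=0 .
\]
The polynomial $\alpha X_J\beta$ has degree less than $4n$. Evaluate it at a random point using Theorem \ref{T:generic}(3), and accept if the value is zero. The Schwartz--Zippel lemma bounds the error.
\end{proof}

\begin{thm}\label{T:min}
A weighted automaton over a field, with $n$ states and $k$ letters, can be minimized by a randomized algorithm whose output is always correct and whose expected number of field operations is $\tO(kn^\omega)$.
\end{thm}

\begin{proof}
Run the iteration \eqref{E:iter} until $W_{i+1}=W_i$, computing each $W_i^+$ directly in $O(kn^\omega)$ operations. At that point $W_i^+=W_i$, and so $W_i=K$. The number of iterations is always at most $n$. By Theorem \ref{T:reach}, it exceeds $r+1$ with probability $O(1/n)$. Hence its expectation is $O(r)$. As $m\le k(n^2+1)$, we obtain $K$ in an expected $\tO(kn^\omega)$ operations.

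Restricting to $K$ takes a further $O(kn^\omega)$ operations. By Theorem \ref{T:Sch}(2), it suffices to do all this twice.
\end{proof}

For rational weights, the equivalence test also gives a bound on the bit complexity.

\begin{cor}\label{C:bits}
Suppose that all weights are quotients of integers with at most $b$ bits. Then equivalence can be decided, correctly with high probability, in $\big((m+n)b+n^\omega\big)\log^{O(1)}(knb)$ bit operations. In particular, the language equivalence of unambiguous automata can be decided in randomized time $\tO(m+n^\omega)$.
\end{cor}

\begin{proof}
Let $\cA$ be as in the proof of Theorem \ref{T:equiv}, and let $D$ be the product of the denominators of its weights. If $f_\cA\ne0$, fix a word $u$ with $|u|<n$ and $f_\cA(u)\ne0$. Then $D$ and $D^{n+1}f_\cA(u)$ are nonzero integers with $(knb)^{O(1)}$ bits. Let $P$ be a sufficiently large fixed power of $knb$. With high probability, a random prime $p\in[P,2P]$ divides neither integer, and then the reduction of $\cA$ modulo $p$ defines a nonzero function. If $f_\cA=0$, then the reduction modulo any prime $p\nmid D$ defines the zero function. So we may apply Theorem \ref{T:equiv} over $\bF_p$.

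An unambiguous automaton, read as a weighted automaton with weights $0$ and $1$, computes the characteristic function of its language. This gives the last assertion.
\end{proof}

\section{Synchronizing Automata}
\label{S:sync}

In this section we consider a complete deterministic automaton with a set $Q$ of $n$ states and an alphabet $\Sigma$ of $k$ letters. We write $q\cdot u$ for the state reached from $q$ by the word $u$. The automaton is \emph{synchronizing} if $|Q\cdot u|=1$ for some $u$. Let $A_a$ be the zero-one matrix with $e_qA_a=e_{q\cdot a}$, so that $m=k(n+1)$.

\subsection{The Perron--Frobenius criterion}

Suppose that the automaton is strongly connected, and put $L:=kI-\sum_aA_a$. By the Perron--Frobenius theorem, $L$ has rank $n-1$ over $\bQ$. Its right kernel is spanned by the column $\one$ of ones, and its left kernel is spanned by a positive vector. It follows that
\begin{equation}\label{E:adj}
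\adj L=\pm\one w
\end{equation}
for a row vector $w$ of positive integers with $wL=0$. For $T\subseteq Q$, put $w(T):=\sum_{q\in T}w_q$, and let $\tau:=w(Q)$. Each row of $L$ has $\ell^1$-norm at most $2k$, so
\begin{equation}\label{E:tau}
0<\tau\le n(2k)^{n-1}.
\end{equation}

The next statement is a version modulo $p$ of the criterion in \cite{BS16}. We include the proof, which is the weight argument of \cite{Fri90}.

\begin{prop}\label{P:PF}
Let $p$ be a prime, and let $K_p$ be the reachable space of $w$ over $\bF_p$.
\begin{enumerate}
\item If the automaton is synchronizing and $p\nmid\tau$, then $\dim K_p=n$.
\item If the automaton is not synchronizing, then $\dim K_p<n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By strong connectedness, for each $q\in Q$ there is a word $u$ with $Q\cdot u=\{q\}$. Then $wA_u=\tau e_q$.

(2) Among the sets which some word maps to a single state, choose $T$ with $w(T)$ maximal. Then $\varnothing\ne T\ne Q$. Each preimage $Ta^{-1}$ is empty or is again such a set, so $w(Ta^{-1})\le w(T)$. On the other hand, $wL=0$ gives
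\[
\sum_{a\in\Sigma}w(Ta^{-1})=k\,w(T).
\]
Hence every $Ta^{-1}$ has maximal weight too. By induction, $w(Tu^{-1})=w(T)$ for every word $u$. If $\chi_T$ is the characteristic column of $T$, this says that
\[
wA_u\big(\tau\chi_T-w(T)\one\big)=0\quad\text{for all }u\in\Sigma^* .
\]
The column in parentheses is nonzero. So all $n\times n$ determinants formed from the integer vectors $wA_u$ vanish, and they also vanish modulo $p$.
\end{proof}

\subsection{One step with many letters}

The factor $k$ in Theorem \ref{T:min} comes from the direct computation of $W^+$. For sparse matrices it can be removed.

\begin{lem}\label{L:step}
Suppose that every $A_a$ has at most $n$ nonzero entries. Given $W$, one can compute in $\tO(kn+n^\omega)$ operations a space $U$ with $W\subseteq U\subseteq W^+$, such that $U=W^+$ with probability $1-O(n^{-2})$.
\end{lem}

\begin{proof}
Start with $U:=W$ and $\Delta:=\Sigma$. Call a letter $a$ \emph{pending} if $WA_a\not\subseteq U$. Since $W$ is fixed and $U$ only grows, a letter which has ceased to be pending never becomes pending again. Perform $R:=\lceil\log_{4/3}(kn^2)\rceil$ rounds of the following two steps, stopping earlier if $\Delta$ is empty.
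\begin{itemize}
\item[(a)] Draw $8n$ letters $a_i$ independently and uniformly from $\Delta$, and $8n$ random linear combinations $x_i$ of the basis of $W$. Add all the vectors $x_iA_{a_i}$ to $U$.
\item[(b)] Delete from $\Delta$ the letters which are not pending.
\end{itemize}
Step (a) takes $O(n^\omega)$ operations. For (b), choose a random $x\in W$ and a random column $\varphi$ with $U\varphi=0$, and keep $a$ if and only if $xA_a\varphi\ne0$. This takes $O(kn+n^\omega)$ operations. The only possible error is to delete a pending letter. Over all letters and rounds, this has probability at most $2kR/|S|=O(n^{-2})$. It therefore suffices to analyze the process in which (b) is carried out exactly.

Fix a round, and think of the vectors in (a) as being added one at a time. Let $N$ be the number of indices $i$ such that at least half of $\Delta$ is pending just before the $i$th addition. Each such addition enlarges $U$ with conditional probability at least $\frac12(1-1/|S|)\ge\frac14$. As $U$ can be enlarged at most $n$ times, the expectation of $N$ is at most $4n$. Hence $N<8n$ with probability at least $\frac12$, and in that case (b) deletes more than half of $\Delta$.

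So each round multiplies the expected size of $\Delta$ by at most $\frac34$. At the end, $\Delta$ is nonempty with probability at most $k(3/4)^R\le n^{-2}$. If $\Delta$ is empty, then no letter is pending, and $U=W^+$.
\end{proof}

\subsection{Deciding synchronizability}

\begin{thm}\label{T:sync}
Whether a complete deterministic automaton with $n$ states and $k$ letters is synchronizing can be decided by a randomized algorithm in time $\tO(kn+n^\omega)$. The algorithm never accepts a non-synchronizing automaton, and accepts a synchronizing one with probability at least $\frac12$.
\end{thm}

\begin{proof}
First compute the strongly connected components, in time $\tO(kn)$. If two of them have no outgoing transitions, then the automaton is not synchronizing. Otherwise there is exactly one such component, and all states can be driven into it one after another. So the automaton is synchronizing if and only if this component is. We may therefore assume strong connectedness. If $n$ is below a suitable absolute constant, use the test on pairs of states \cite{Epp90}.

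Let $P:=(kn)^4$ and choose a random prime $p\in[P,2P]$. Arithmetic in $\bF_p$ takes polylogarithmic time, and we take $S=\bF_p$. Compute the left kernel of $L$ over $\bF_p$, and reject unless it has dimension one. If it does, then $\adj L\not\equiv0\pmod p$. So by \eqref{E:adj}, the kernel is spanned by the reduction of $w$. Let $\alpha$ be any nonzero vector in it. Then the reachable space of $\alpha$ is $K_p$.

Run $r$ steps of \eqref{E:iter}, using Lemma \ref{L:step} to compute each $W_i^+$. Accept if and only if the resulting space has dimension $n$. By Theorem \ref{T:reach} and Lemma \ref{L:step}, the total time is $\tO(kn+n^\omega)$.

Every computed vector lies in $K_p$. So Proposition \ref{P:PF}(2) shows that a non-synchronizing automaton is never accepted.

Now suppose that the automaton is synchronizing. By \eqref{E:tau} we have $\tau\le P^n$, so at most $n$ of the $\Omega(P/\log P)$ primes in $[P,2P]$ divide $\tau$. Thus $p\nmid\tau$ with high probability. In that case $w\not\equiv0\pmod p$, so $L$ has rank $n-1$ over $\bF_p$ by \eqref{E:adj}. Moreover, $\dim K_p=n$ by Proposition \ref{P:PF}(1). All $r$ calls to Lemma \ref{L:step} are correct with probability $1-O(r/n^2)$, and $W_r=K_p$ with high probability by Theorem \ref{T:reach}. Hence the algorithm accepts with high probability.
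\end{proof}

\section{Examples}
\label{S:eg}

\subsection{Exterior algebras}

Let $d=2^i$, and let $B_1,\dots,B_d$ be the operators of right multiplication by $e_1,\dots,e_d$ on the exterior algebra of $\bF^d$. Here $n=2^d$. Let $\lambda(Y)$ be the coefficient of $e_1\wedge\cdots\wedge e_d$ in the image of $1$ under $Y$. Then
\[
\lambda\big(B(y_{c_1})\cdots B(y_{c_d})\big)=\det(y_{c_1},\dots,y_{c_d}),
\]
which vanishes unless $c_1,\dots,c_d$ are distinct. So the number of generic combinations in Proposition \ref{P:few} cannot in general be reduced below $\log n$. In particular, one cannot decide equivalence by applying the one-letter algorithm of \cite{KG85} to a random linear combination of the letters.

\subsection{Matrix rank}
\label{SS:rank}

Let $N=2^d$ with $d\ge1$, and let $H$ be an $N\times N$ matrix indexed by $\{0,1\}^d$. We define an automaton $\cA_H$ over the alphabet $\{0,1,a,b\}$. It has states $p_x$ and $s_x$ for the binary words $x$ with $|x|\le d$, and states $c_y$ for $|y|=d$. The vectors $\alpha$ and $\beta$ are the coordinate vectors of $p_\varnothing$ and $s_\varnothing$, respectively. The transitions are as follows:
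\begin{itemize}
\item $p_x\to p_{xi}$ and $s_{ix}\to s_x$ on the letter $i\in\{0,1\}$, for $|x|<d$;
\item $p_x\to s_x$ on the letter $a$, and $c_x\to s_x$ on the letter $b$, for $|x|=d$;
\item $p_x\to c_y$ on the letter $b$, for $|x|=|y|=d$.
\end{itemize}
The first two kinds have weight $1$, and the last has weight $H_{xy}$.

\begin{prop}
A minimal automaton equivalent to $\cA_H$ has exactly $4N-2+\rank H$ states.
\end{prop}

\begin{proof}
The reachable space is spanned by the coordinate vectors of all $p_x$ and $s_x$, together with the rows of $H$ placed on the states $c_y$. So its dimension is $4N-2+\rank H$.

Every coordinate column has the form $A_u\beta$. Indeed, take $u=x$ for $s_x$, take $u=by$ for $c_y$, and take $u=x'axx'$ for $p_x$, where $x'$ is any binary word with $|xx'|=d$. Hence the matrix $(f_{\cA_H}(uv))_{u,v}$ has rank equal to the dimension of the reachable space, and Theorem \ref{T:Sch}(2) applies.
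\end{proof}

Since $\cA_H$ has $5N-2$ states, minimization over four letters is at least as hard as computing the rank of a matrix. So the exponent in Theorem \ref{T:min} cannot be lowered without lowering the exponent for that problem as well.

\end{document}
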